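# A short proof of the large deviations of the planar range on the scale of the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Vogel found the exponent of the probability that a planar random walk visits at most $bn/\log n$ sites in $n$ steps. We give a short, elementary proof of their theorem. It rests on a telescoping identity that compares the range with a smoothed occupation density, up to a martingale. The proof needs only a second moment and no symmetry.

## 1. Introduction

Let $(S_n)$ be a random walk on $\mathbb Z^2$ with $S_0=0$, and let $R_n=|\{S_0,\dots,S_n\}|$. For a real function $\phi$ on the plane or on a flat torus, put
$$
\mathcal E(\phi)=\frac12\int|\nabla\phi|^2,\qquad \Gamma(\phi)=\int\big(1-e^{-2\pi\phi^2}\big).
$$
Call $\phi$ *unit* if $\|\phi\|_2=1$, and define
$$
I(b)=\inf\{\mathcal E(\phi):\ \phi\in H^1(\mathbb R^2)\text{ unit},\ \Gamma(\phi)\le b\}.
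$$

**Theorem.** *Suppose that the step distribution has mean zero and identity covariance, and that its support generates the group $\mathbb Z^2$. Then for every $b>0$,*
$$
\lim_{n\to\infty}\frac1{\log n}\log P\Big(R_n\le \frac{bn}{\log n}\Big)=-I(b).
$$

### Previous results

Van den Berg, Bolthausen and den Hollander [BBH] discovered this "Swiss cheese" rate function and proved the corresponding theorem for the Wiener sausage in dimensions $d\ge2$. Phetpradap [Ph] adapted their proof to simple random walk in $d\ge3$; see [EP] for a pathwise refinement.

Liu and Vogel [LV] proved the Theorem for symmetric aperiodic walks with $E\,H(|S_1|)<\infty$, where $H$ is a suitably regular function growing faster than every polynomial. To my knowledge theirs is the only previous proof for planar walks. The recent paper [PV] treats upward deviations.

The proof in [LV] follows [BBH]. It conditions on all the positions of the walk along a grid of times, so that the pieces in between become bridges. It then uses:

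- Talagrand's concentration inequality, with a truncation and exponential moments for the range of a bridge;
- sharp asymptotics for the probability that a bridge on a torus hits a point, based on estimates of Uchiyama;
- the large deviation principle for pair empirical measures, transferred from Brownian motion by a strong approximation theorem;
- two limit theorems for variational problems from [BBH];
- a second pass through the argument, under a confinement condition, for the lower bound.

### What is new

The proof below uses none of these ingredients. It also removes the symmetry assumption and all moment assumptions beyond the second.

We condition each piece of the walk only on its past. Let $A(x)$ be the sum of the conditional probabilities that the successive pieces hit $x$. Lemma 1 shows that if $A$ is close to a fixed profile $a$, then the range is close to $\sum_x(1-e^{-a(x)})$ plus a martingale. We never compute individual hitting probabilities. Their sum and a crude bound on their spread suffice. The resulting estimate, Proposition 2, serves for both the upper and the lower bound.

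Several ideas are borrowed. Wrapping the path on a torus comes from [DV2], and the time blocks come from [BBH]. The test function in Section 5 and the tilted chain in Section 6 are the classical devices of [DV1]. Asselah and Schapira [AS] also compare pieces of the walk with its past, obtaining bounds with non-matching constants in $d\ge3$. Lemma 1 is a truncated discrete form of the familiar martingale "survival indicator times the exponential of the cumulative hazard".

Apart from textbook probability and Fourier analysis, we use two standard results.

- **Ladyzhenskaya's inequality** [La]: $\|\phi\|_4^4\le C\|\phi\|_2^2\|\nabla\phi\|_2^2$ for $\phi\in H^1(\mathbb R^2)$.
- **The ergodic theorem under Doeblin's condition** [MT, Chapters 16–17]: suppose the transition kernel of a Markov chain on a compact metric space is bounded below by a fixed nonzero measure. Then, from any starting point, the empirical measure converges weakly, almost surely, to the unique invariant law.

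## 2. A covering lemma

The following lemma is deterministic.

**Lemma 1.** *Let $W_1,\dots,W_m$ be finite subsets of a countable set $G$, and let $a,h_1,\dots,h_m$ be nonnegative summable functions on $G$. For $0\le j\le m$ put*
$$
A_j=h_1+\dots+h_j,\qquad v_j=\mathbf 1_{G\setminus(W_1\cup\dots\cup W_j)},\qquad w_j=e^{-(a-A_j)_+}.
$$
*Let $A=A_m$ and $M=\sum_{j=1}^m\sum_G v_{j-1}w_j(\mathbf 1_{W_j}-h_j)$. Then*
$$
\Big|\,|W_1\cup\dots\cup W_m|-\sum_G(1-e^{-a})-M\Big|\le\sum_G|A-a|+\sum_{j=1}^m\sum_G h_j^2 .
$$

*Proof.* Fix a point of $G$ and put $d_j=(a-A_{j-1})_+-(a-A_j)_+$. Then
$$
0\le d_j\le h_j,\qquad \sum_j(h_j-d_j)=(A-a)_+ .
$$
Since $w_{j-1}=w_je^{-d_j}$ and $v_j=v_{j-1}(1-\mathbf 1_{W_j})$,
$$
v_{j-1}w_{j-1}-v_jw_j=v_{j-1}w_j(\mathbf 1_{W_j}-h_j)+v_{j-1}w_j(h_j-1+e^{-d_j}).
$$
The last term lies in $[0,\,h_j-d_j+h_j^2]$, because $0\le e^{-d}-1+d\le d^2$ for $d\ge0$.

Sum over $j$. The left side telescopes to $e^{-a}-v_mw_m$, and $0\le v_m-v_mw_m\le(a-A)_+$. Hence
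$$
\Big|(1-v_m)-(1-e^{-a})-\sum_jv_{j-1}w_j(\mathbf 1_{W_j}-h_j)\Big|\le|A-a|+\sum_jh_j^2 .
$$
Now sum over $G$. ∎

## 3. The range and the occupation density

### Scaling

Fix an integer $N\ge100$ and put
$$
\varepsilon=1/N,\qquad m=\lceil N\log n\rceil,\qquad L=\big\lfloor\sqrt{n/(m\varepsilon)}\big\rfloor .
$$
Then $m\varepsilon\sim\log n$, $L^2\sim n/\log n$ and $m\varepsilon L^2=n-O(\sqrt{n\log n})$.

The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ with $N$ fixed. They stand for deterministic bounds, uniform in space, which may depend on $N$ and on a fixed function $\phi$.

Let $\Pi$ be an independent Poisson process of rate one, and set
$$
X_t=L^{-1}S_{\Pi(L^2t)},\qquad Y_j=X_{j\varepsilon}.
$$
We view $X$ either in the plane or projected to the torus $\mathbb T=\mathbb R^2/N\mathbb Z^2$. In either space, $G$ is the image of $L^{-1}\mathbb Z^2$, $p_t$ is the Brownian transition density, and $X[s,t]$ is the set of sites visited during $[s,t]$. Put
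$$
V=L^{-2}\,|X[0,m\varepsilon]| .
$$
By the Chernoff bound, $|\Pi(m\varepsilon L^2)-n|\le n^{2/3}$ outside an event of probability $O(e^{-cn^{1/3}})$. Outside that event,
$$
|R_n-L^2V_{\rm plane}|\le n^{2/3}=o(L^2). \tag{1}
$$
Also, $V_{\rm torus}\le V_{\rm plane}$ always.

### Three classical estimates

We include the short proofs.

**Local limit theorem.** In either space, for fixed $t>0$,
$$
L^2P(X_t=x)=p_t(x)+o(1)\qquad(x\in G). \tag{2}
$$
Indeed, let $\Phi$ be the characteristic function of a step. Then $1-\Phi(\theta)\sim|\theta|^2/2$ at $0$. Since the support generates $\mathbb Z^2$, the function $\operatorname{Re}(1-\Phi)$ has no other zero in $[-\pi,\pi]^2$. Hence
$$
Ee^{i\theta\cdot X_t}=\exp\big(-tL^2(1-\Phi(\theta/L))\big)
$$
tends to $e^{-t|\theta|^2/2}$, and has modulus at most $e^{-ct|\theta|^2}$ on $[-\pi L,\pi L)^2$. Apply dominated convergence to the Fourier inversion formula. This is an integral over that square in the plane, and a sum over its points in $(2\pi/N)\mathbb Z^2$ on the torus.

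**Mean range** (cf. [DE]). In the plane, for fixed $t>0$,
$$
E|X[0,t]|\sim 2\pi tL^2/\log n. \tag{3}
$$
To see this, consider the unscaled walk $S_{\Pi(\cdot)}$ during $[0,T]$. Let $\bar R(T)$ be its mean range and $g(T)$ the mean time it spends at $0$. The proof of (2) gives $P(S_{\Pi(T)}=0)\sim1/(2\pi T)$, so $g(T)\sim(\log T)/(2\pi)$. The strong Markov property at the first visit to each site gives
$$
T\le \bar R(T)g(T),\qquad \bar R(T)g(s)\le T+s .
$$
Taking $s=T/\log T$ yields $\bar R(T)\sim2\pi T/\log T$, and (3) follows.

**Moments** (cf. [LR]). Let $U=|X[0,\varepsilon]|$, counted in the plane, and let $u=EU$. Then
$$
mu\sim2\pi L^2,\qquad EU^q\le q!\,u^q\quad(q=1,2,\dots). \tag{4}
$$
The first statement follows from (3). For the second, let $H_x$ be the hitting time of $x$. Then
$$
U^q\le q!\sum_{x_1,\dots,x_q}\mathbf 1\{H_{x_1}\le\dots\le H_{x_q}\le\varepsilon\}.
$$
Take expectations and sum over $x_q,\dots,x_1$ in turn. By the strong Markov property, each sum contributes a factor of at most $u$.

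### The smoothed occupation density

In either space, define a number $r$ and a probability measure $k$ on $G$ by
$$
r=E|X[0,\varepsilon-\varepsilon^2]|,\qquad k(x)=r^{-1}P\big(x\in X[0,\varepsilon-\varepsilon^2]\big).
$$
All we need to know about them is that, for large $n$,
$$
1-5\sqrt\varepsilon\le r/u\le1,\qquad\text{and, in the plane,}\quad\sum_x|x|\,k(x)\le8\sqrt\varepsilon . \tag{5}
$$
Indeed, in the plane, Cauchy–Schwarz, (4) and Doob's inequality give
$$
E\sum_{x\in X[0,\varepsilon]}|x|\le E\Big[U\sup_{t\le\varepsilon}|X_t|\Big]\le\sqrt{2u^2\cdot8\varepsilon}=4\sqrt\varepsilon\,u .
$$
So on average at most $4\sqrt\varepsilon\,u$ of these sites lie outside the unit disc, on which the projection to $\mathbb T$ is injective. By (3), it follows that $r\ge(1-\varepsilon-4\sqrt\varepsilon-o(1))u$ in either space. This gives the first part of (5). In particular $r\ge u/2$, so the display gives the second part.

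Define the probability densities
$$
\kappa=p_{\varepsilon^2}*k,\qquad \rho(x)=\frac1m\sum_{j=0}^{m-1}\kappa(x-Y_j).
$$
Each is the convolution of $p_{\varepsilon^2}$ with a probability measure. Thus each is bounded and Lipschitz, with constants depending only on $N$.

**Proposition 2.** *Given $\delta,J>0$, the following holds for all sufficiently large $N$, both in the plane and on the torus. For every continuous, compactly supported, unit $\phi$, and all sufficiently large $n$,*
$$
P\Big(|V-\Gamma(\phi)|>2\pi\|\rho-\phi^2\|_1+\delta\Big)\le n^{-J}.
$$

*Proof.* Split the $j$-th time block into a short initial part and the rest:
$$
W_j'=X[(j-1)\varepsilon,\,(j-1)\varepsilon+\varepsilon^2],\qquad W_j=X[(j-1)\varepsilon+\varepsilon^2,\,j\varepsilon].
$$
Let $\mathcal F_j$ be the history up to time $j\varepsilon$. We apply Lemma 1 with
$$
a=2\pi\phi^2,\qquad h_j(x)=P(x\in W_j\mid\mathcal F_{j-1}).
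$$

*The error terms.* We have $\sum_Gh_j=r$. By the Markov property and (2),
$$
h_j(x)=r\sum_{y\in G}k(y)\,P(X_{\varepsilon^2}=x-z-y)\Big|_{z=Y_{j-1}}=rL^{-2}\big(\kappa(x-Y_{j-1})+o(1)\big).
$$
By (4), it follows that $h_j=O(1/m)$ and $A=2\pi(r/u)\rho+o(1)$. In particular,
$$
\sum_j\sum_Gh_j^2=O(r)=o(L^2).
$$
Next use $|A-a|=2(a-A)_++A-a$, and note that $\sum_GA=mr\le\sum_Ga+o(L^2)$. Riemann sums over the compact support of $\phi$, followed by (5), give
$$
\begin{aligned}
L^{-2}\sum_G|A-a|&\le4\pi\int\Big(\phi^2-\frac ru\rho\Big)_++o(1)\\
&\le2\pi\|\rho-\phi^2\|_1+20\pi\sqrt\varepsilon+o(1).
\end{aligned}
$$
Likewise $L^{-2}\sum_G(1-e^{-a})=\Gamma(\phi)+o(1)$.

The initial parts add at most $\sum_j|W_j'|$ sites to the range. By (3), this sum has mean at most $(2\pi\varepsilon+o(1))L^2$. Let $M'$ be the sum minus its mean. Lemma 1 now gives
$$
|V-\Gamma(\phi)|\le2\pi\|\rho-\phi^2\|_1+22\pi\sqrt\varepsilon+L^{-2}\big(|M|+|M'|\big)+o(1). \tag{6}
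$$

*The martingales.* Since $a$ is deterministic, $v_{j-1}w_j$ is $\mathcal F_{j-1}$-measurable. Therefore $M$ and $M'$ both have the form $\sum_j(\xi_j-E[\xi_j\mid\mathcal F_{j-1}])$, with
$$
\xi_j=\sum_{W_j}v_{j-1}w_j\qquad\text{and}\qquad\xi_j=|W_j'|
$$
respectively. In both cases $\xi_j$ lies between $0$ and the planar range of the $j$-th block. That range is a copy of $U$ independent of $\mathcal F_{j-1}$. For $|\lambda|u\le1/2$, (4) gives
$$
\begin{aligned}
E[e^{\lambda\xi_j}\mid\mathcal F_{j-1}]&\le1+\lambda E[\xi_j\mid\mathcal F_{j-1}]+\sum_{q\ge2}(|\lambda|u)^q\\
&\le\exp\big(\lambda E[\xi_j\mid\mathcal F_{j-1}]+2\lambda^2u^2\big).
\end{aligned}
$$
Hence $Ee^{\lambda M}\le e^{2m\lambda^2u^2}$, and the same holds for $M'$. Markov's inequality with $\lambda=\pm\varepsilon^{1/3}/(4u)$ yields
$$
P\big(|M|+|M'|>2\varepsilon^{1/3}mu\big)\le4e^{-\varepsilon^{2/3}m/8}\le4n^{-N^{1/3}/8}.
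$$
Since $mu\sim2\pi L^2$, the proposition follows from (6) as soon as $26\pi\varepsilon^{1/3}<\delta$ and $N^{1/3}>8J$. ∎

## 4. Two facts about the variational problem

For unit $\phi,\psi$ we have $\Gamma(\phi)<2\pi$ and
$$
|\Gamma(\phi)-\Gamma(\psi)|\le2\pi\|\phi^2-\psi^2\|_1\le4\pi\|\phi-\psi\|_2 . \tag{7}
$$
For unit $\phi\in H^1(\mathbb R^2)$, the dilation $\phi_s(x)=\sqrt s\,\phi(\sqrt s\,x)$ is unit and satisfies $\mathcal E(\phi_s)=s\,\mathcal E(\phi)$. Letting $s\downarrow0$ shows that $I(b)=0$ for $b\ge2\pi$.

The next lemma takes the place of the continuity of $I$ proved in [BBH].

**Lemma 3.** *There is $c>0$ such that, for all unit $\phi\in H^1(\mathbb R^2)$ and $1\le s\le2$,*
$$
\Gamma(\phi_s)\le\Gamma(\phi)-c\,(s-1)\,\frac{(2\pi-\Gamma(\phi))^2}{\mathcal E(\phi)} .
$$

*Proof.* Put $f=2\pi\phi^2$ and $g=1-e^{-f}$. The function
$$
\Gamma(\phi_s)=\int\frac{1-e^{-sf}}s=\int_0^1\Big(\int fe^{-stf}\Big)dt
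$$
is convex in $s$, and equals $\Gamma(\phi)-\frac12\|g\|_2^2$ at $s=2$. So $\Gamma(\phi_s)\le\Gamma(\phi)-\frac{s-1}2\|g\|_2^2$ for $1\le s\le 2$.

Since $1+f\le e^f$, we have $f-g\le fg$. The Cauchy–Schwarz and Ladyzhenskaya inequalities then give
$$
(2\pi-\Gamma(\phi))^2=\Big(\int(f-g)\Big)^2\le\|f\|_2^2\|g\|_2^2\le C\,\mathcal E(\phi)\,\|g\|_2^2 .
$$
Combining the two bounds proves the lemma. ∎

On the torus $\mathbb T$ of side $N=1/\varepsilon$, define
$$
D(\phi)=\varepsilon^{-1}\langle\phi,\ \phi-p_\varepsilon*\phi\rangle .
$$

**Lemma 4.** *Let $0<J<I(b)$. There is $\delta>0$ such that, for all sufficiently large $N$, every unit $\phi\in L^2(\mathbb T)$ with $D(\phi)\le J$ satisfies $\Gamma(\phi)>b+3\delta$.*

*Proof.* Otherwise, along a sequence $N\to\infty$, there are unit functions $\phi$ with $D(\phi)\le J$ and $\limsup\Gamma(\phi)\le b$. We smooth them, cut them off, and dilate them.

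Put $\psi=p_\varepsilon*\phi$. For $t\ge0$, both $te^{-2t}$ and $(1-e^{-t})^2$ are at most $1-e^{-t}$. Parseval's identity, with $t=\varepsilon|\theta|^2/2$ at frequency $\theta$, therefore gives
$$
\mathcal E(\psi)\le D(\phi)\le J,\qquad\|\psi-\phi\|_2^2\le\varepsilon D(\phi)\le J/N .
$$

Regard $\phi$ and $\psi$ as periodic functions on $\mathbb R^2$. Let $Q=[0,N]^2$ and
$$
\chi(x)=\min\{1,\ N^{-1/2}\operatorname{dist}(x,Q^c)\}.
$$
The set $Q\cap\{\chi<1\}$ occupies a fraction at most $4N^{-1/2}$ of $Q$. By averaging over translates of $\phi$, we may assume that the integral of $\phi^2$ over this set is at most $4N^{-1/2}$. Then $\chi\psi\in H^1(\mathbb R^2)$ satisfies
$$
\|\chi\psi-\phi\mathbf 1_Q\|_2\le\sqrt{J/N}+2N^{-1/4},\qquad\|\nabla(\chi\psi)\|_2\le\sqrt{2J}+N^{-1/2}.
$$
With (7), this shows that the unit functions $f=\chi\psi/\|\chi\psi\|_2$ have $\limsup\mathcal E(f)\le J$ and $\limsup\Gamma(f)\le b$.

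Since $I(b)>0$, we have $b<2\pi$. Choose $s\in(1,2]$ with $sJ<I(b)$. By Lemma 3, eventually $\Gamma(f_s)<b$ and $\mathcal E(f_s)<I(b)$. This contradicts the definition of $I(b)$. ∎

## 5. The upper bound

There is nothing to prove if $I(b)=0$. Otherwise fix $0<J<I(b)$ and take $\delta$ from Lemma 4. Fix $N$ large enough for both Lemma 4 and Proposition 2, and work on the torus.

The density $\rho$ always belongs to
$$
\mathcal K=\{p_{\varepsilon^2}*\nu:\ \nu\text{ a probability measure on }\mathbb T\}.
$$
This set does not depend on $n$. It is compact in $L^1$, being a continuous image of the weakly compact set of probability measures on $\mathbb T$. Each of its elements has the form $\phi^2$, with $\phi$ continuous, strictly positive and unit.

We claim that for each such $\phi$ there is $\eta>0$ such that, for large $n$,
$$
P\big(V\le b+\delta,\ \|\rho-\phi^2\|_1<\eta\big)\le n^{-J}. \tag{8}
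$$

*Case $D(\phi)\le J$.* Lemma 4 gives $\Gamma(\phi)>b+3\delta$. So (8) follows from Proposition 2 with $\eta=\delta/(2\pi)$.

*Case $D(\phi)>J$.* Put $F=1-(p_\varepsilon*\phi)/\phi$, so that $\int F\phi^2=\varepsilon D(\phi)$. Since $te^{1-t}\le1$, we have $e^F\,(p_\varepsilon*\phi)\le\phi$. By (2), uniformly in $z\in\mathbb T$,
$$
e^{F(z)}E\phi(z+Y_1)\le(1+o(1))\,\phi(z).
$$
Iterating with the Markov property gives
$$
E\exp\Big(\sum_{j=0}^{m-1}F(z+Y_j)\Big)\le(1+o(1))^m\,\frac{\max\phi}{\min\phi}=e^{o(m)}.
$$
Integrate against $\kappa(z)\,dz$ and apply Jensen's inequality to obtain
$$
E\exp\Big(m\int F\rho\Big)\le e^{o(m)}.
$$
On the event in (8), $\int F\rho\ge\varepsilon D(\phi)-\eta\|F\|_\infty$. For small $\eta$ this constant exceeds $\varepsilon J$. Since $m\varepsilon\ge\log n$, Markov's inequality gives (8).

Finitely many of the balls in (8) cover $\mathcal K$, so $P(V_{\rm torus}\le b+\delta)=O(n^{-J})$. By (1) and $V_{\rm torus}\le V_{\rm plane}$,
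$$
P(R_n\le bn/\log n)=O(n^{-J}).
$$
Letting $J\uparrow I(b)$ proves the upper bound.

## 6. The lower bound

Work in the plane, and fix $J>I(b)$. There is a nonnegative, Lipschitz, compactly supported, unit $\phi$ with
$$
\mathcal E(\phi)<J,\qquad\Gamma(\phi)<b .
$$
To find it, start from a near-minimiser for $I(b)$ and dilate it slightly, so that $\Gamma<b$ by Lemma 3. Then approximate it in $H^1$ by a function in $C_c^\infty$, normalise, and take the absolute value. By (7), both strict inequalities persist.

Put $\delta=(b-\Gamma(\phi))/3$. We claim that, for every sufficiently large $N$,
$$
P\big(2\pi\|\rho-\phi^2\|_1\le\delta\big)\ge n^{-J-o(1)}. \tag{9}
$$

*The tilted chain.* Let $(Z_j)$ be the Markov chain with $Z_0=0$ and transition density
$$
q(x,y)=\frac{p_\varepsilon(y-x)\,\phi(y)}{(p_\varepsilon*\phi)(x)} .
$$
This chain does not depend on $n$. It stays in the compact set $K=\{0\}\cup\operatorname{supp}\phi$, where it satisfies Doeblin's condition $q(x,y)\ge c\,\phi(y)$. It is reversible with respect to the probability density
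$$
\sigma=\alpha^{-1}\phi\cdot(p_\varepsilon*\phi),\qquad\alpha=\langle\phi,p_\varepsilon*\phi\rangle .
$$
Hence its empirical measure converges weakly to $\sigma$ almost surely. Plancherel's identity and Jensen's inequality give $\alpha\ge e^{-\varepsilon\mathcal E(\phi)}>e^{-\varepsilon J}$.

*Its occupation density.* Let $\tilde Y_j=\lfloor LZ_j\rfloor/L$, rounding each coordinate. Define $\tilde\rho$ from $\tilde Y$ as $\rho$ was defined from $Y$:
$$
\tilde\rho=k*p_{\varepsilon^2}*\tilde\mu,\qquad\tilde\mu=\frac1m\sum_{j=0}^{m-1}\delta_{\tilde Y_j}.
$$
Almost surely $\tilde\mu$ converges weakly to $\sigma$. Thus $p_{\varepsilon^2}*\tilde\mu\to p_{\varepsilon^2}*\sigma$ pointwise, and so in $L^1$ by Scheffé's lemma. By (5), $\|k*\phi^2-\phi^2\|_1\le8\sqrt\varepsilon\,\|\nabla(\phi^2)\|_1$. Therefore, almost surely,
$$
\limsup_{n\to\infty}\|\tilde\rho-\phi^2\|_1\le\|p_{\varepsilon^2}*\sigma-\phi^2\|_1+8\sqrt\varepsilon\,\|\nabla(\phi^2)\|_1 . \tag{10}
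$$
As $N\to\infty$, we have $p_\varepsilon*\phi\to\phi$ in $L^2$, and hence $\sigma\to\phi^2$ in $L^1$. So for large $N$ the right side of (10) is less than $\delta/(2\pi)$. Fix such an $N$.

*The cost of the tilt.* With $z_0=0$, the density of $(Z_1,\dots,Z_m)$ is $\Lambda(z)\prod_{j=1}^mp_\varepsilon(z_j-z_{j-1})$, where
$$
\Lambda(z)=\frac{(p_\varepsilon*\phi)(z_m)}{(p_\varepsilon*\phi)(0)}\prod_{j=1}^m\frac{\phi(z_j)}{(p_\varepsilon*\phi)(z_j)} .
$$
By the arithmetic–geometric mean inequality and the ergodic theorem, almost surely
$$
\limsup_{n\to\infty}\Lambda(Z)^{1/m}\le\int\frac{\phi}{p_\varepsilon*\phi}\,\sigma=\frac1\alpha<e^{\varepsilon J}. \tag{11}
$$

The Gaussian density $p_\varepsilon$ is uniformly continuous and bounded away from zero on $K-K$. So (2) gives, uniformly over $z,z'\in K$ with roundings $y,y'$,
$$
p_\varepsilon(z'-z)\le(1+o(1))\,L^2P(Y_1=y'-y).
$$
Integrating over the rounding cells, each of area $L^{-2}$, we obtain for every lattice path $y=(y_1,\dots,y_m)$
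$$
P\big(\tilde Y=y,\ \Lambda(Z)\le e^{m\varepsilon J}\big)\le e^{m\varepsilon J+o(m)}\,P(Y=y).
$$
Sum this over the paths for which $2\pi\|\rho-\phi^2\|_1\le\delta$. By (10) and (11), the sum of the left sides tends to $1$. Since $m\varepsilon\sim\log n$, this proves (9).

*Conclusion.* Take $N$ large enough for (9), and for Proposition 2 with $J+1$ in place of $J$. Since $\Gamma(\phi)+2\delta=b-\delta$,
$$
P(V_{\rm plane}\le b-\delta)\ge n^{-J-o(1)}-n^{-J-1}=n^{-J-o(1)}.
$$
By (1), $P(R_n\le bn/\log n)\ge n^{-J-o(1)}$. Letting $J\downarrow I(b)$ completes the proof of the Theorem. ∎
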